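\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Qs}{\mathrm{Quad}^{\mathrm{s}}}
\newcommand{\MMod}{\mathcal{M}\mathrm{od}}
\newcommand{\AAlg}{\mathcal{A}\mathrm{lg}}
\newcommand{\LLie}{\mathcal{L}\mathrm{ie}}
\newcommand{\QQuad}{\mathcal{Q}\mathrm{uad}}
\newcommand{\CComm}{\mathcal{C}\mathrm{omm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\PZ}{\mathrm{P}_0}
\newcommand{\teo}{\widetilde{\mathrm{E}}_0}
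\newcommand{\HH}{\mathcal{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathrm{d}}

\title{Linear Batalin-Vilkovisky Quantization by Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gwilliam and Haugseng proved that linear Batalin-Vilkovisky quantization is a symmetric monoidal functor of $\infty$-categories, naturally in the base algebra. We give a short proof. A homotopy between two pairings on a complex determines a single pairing on its cylinder. It follows that the $\infty$-category of quadratic modules is the localization of the ordinary category whose maps preserve pairings strictly. The classical formulas for the Heisenberg Lie algebra and its enveloping algebras then descend unchanged, with no need for $L_\infty$-algebras, bar-cobar resolutions or simplicial operads.
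\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Weyl algebra of a symplectic vector space is functorial for a plain reason. One forms the Heisenberg Lie algebra, takes its enveloping algebra, and sets the central generator equal to $1$. A linear map that preserves the pairing respects each of these steps.

Linear Batalin-Vilkovisky (BV) quantization takes the same three steps, starting from a cochain complex with a pairing of degree $1$. In the $\infty$-category of such objects, however, a morphism preserves the pairing only up to a chosen homotopy, and so it does not give a map of Heisenberg Lie algebras. Gwilliam and Haugseng \cite{GH} dealt with this by converting the homotopies into $L_\infty$-morphisms. We show that the homotopies can be left out, because they all reappear when the strictly pairing-preserving quasi-isomorphisms are inverted.

We state the results in \S\ref{subsec:main} and compare the argument with earlier work in \S\ref{subsec:earlier}. Enveloping algebras are treated in \S\ref{sec:env} and the Heisenberg functor in \S\ref{sec:heis}, and the two are composed in \S\ref{sec:bv}.

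\subsection{The Main Results}\label{subsec:main}

Let $A$ be a commutative differential graded algebra over a field $k$ of characteristic zero. A \emph{1-shifted quadratic module} is an $A$-module $V$ with a map $\omega\colon \Sym^2_A V\to A[1]$. Their $\infty$-category is defined as the pullback
\begin{equation}\label{eq:quad}
\begin{tikzcd}
\QQuad_1(A) \arrow{r}\arrow{d} & \MMod(A)_{/A[1]} \arrow{d}\\
\MMod(A) \arrow{r}{\Sym^2_A} & \MMod(A),
\end{tikzcd}
\end{equation}
and it is symmetric monoidal under orthogonal sum. The \emph{Heisenberg Lie algebra} $\Heis_1(V,\omega)$ is the module $V\oplus A\cc$, with $\cc$ central of degree $0$ and $[v,w]=\omega(v,w)\cc$. It is a 1-shifted Lie algebra, and we write $\LLie_1(A)$ for the $\infty$-category of these. The first of the two main theorems of \cite[\S1.1]{GH} is the following.

\begin{thm}[Gwilliam--Haugseng]\label{thm:A}
There is a lax symmetric monoidal functor
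\[ \HH\colon \QQuad_1(A)^{\oplus}\to \LLie_1(A)^{\oplus}, \]
natural in $A$, whose value on $(V,\omega)$ is represented by (a cofibrant replacement of) $\Heis_1(V,\omega)$. Its lift
\[ \widetilde{\HH}\colon \QQuad_1(A)^{\oplus}\to \MMod_{A\cc}(\LLie_1(A)) \]
to modules over the abelian Lie algebra $\HH(0)=A\cc$ is symmetric monoidal for the relative tensor product over $A\cc$.
\end{thm}

The second concerns enveloping algebras of the following kind.

\begin{defn}\label{defn:bd}
Let $R$ be a commutative algebra over $k[\hbar]$, where $\hbar$ has degree $0$. A \emph{BD-algebra} over $R$ is a 1-shifted Lie algebra $(M,\dd,\{-,-\})$ over $R$ whose underlying graded module is also a unital graded-commutative $R$-algebra. The bracket is required to be a biderivation of the product, and
\begin{equation}\label{eq:bd}
\dd(ab)=(\dd a)b+(-1)^{|a|}a\,\dd b+\hbar\{a,b\}.
\end{equation}
For $R=A$ with $\hbar=0$ these are called \emph{$\PZ$-algebras}, and for $R=A$ with $\hbar=1$ they are called \emph{$\teo$-algebras}.
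\end{defn}

\begin{thm}[Gwilliam--Haugseng]\label{thm:B}
The enveloping algebra functors, that is, the left adjoints of the forgetful functors to $\LLie_1(A)$, fit into a commutative diagram of symmetric monoidal functors
\[
\begin{tikzcd}[column sep=large]
 & \LLie_1(A)^{\oplus} \arrow{dl}[swap]{U_{\PZ}} \arrow{d}{U_{\BD}} \arrow{dr}{U_{\teo}} & \\
\AAlg_{\PZ}(A)^{\otimes} & \AAlg_{\BD}(A[\hbar])^{\otimes} \arrow{l}{\hbar=0} \arrow{r}[swap]{\hbar=1} & \AAlg_{\teo}(A)^{\otimes},
\end{tikzcd}
\]
and this diagram is natural in $A$.
\end{thm}

We obtain both theorems by localizing diagrams of ordinary categories. For Theorem~\ref{thm:A} this is made possible by the next result. Let $\Qs(A)$ be the ordinary category of pairs $(V,\omega)$ with $V$ cofibrant, in which a morphism $(V,\omega)\to(V',\omega')$ is a module map $f$ with $f^*\omega'=\omega$.

\begin{thm}\label{thm:C}
The canonical functor $\gamma\colon\Qs(A)\to\QQuad_1(A)$ is a localization at the quasi-isomorphisms.
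\end{thm}

This also characterizes $\HH$: it is the essentially unique lax symmetric monoidal extension of $\Heis_1$ along $\gamma$.

\subsection{Relation to Earlier Work}\label{subsec:earlier}

The only earlier proof of Theorems \ref{thm:A} and \ref{thm:B} that we know is the original one. It sets the strict Heisenberg functor aside for two reasons. Its values are not cofibrant, and the evident simplicial enrichment of $\Qs(A)$ has the wrong mapping spaces. That proof therefore builds a larger simplicial category, exponentiates its homotopies to maps of Chevalley-Eilenberg coalgebras, and returns to Lie algebras by a bar-cobar resolution over $A$. Since cofibrant algebras are not closed under tensor products, it encodes the monoidal structures by simplicial operads. All these simplicial models must then be compared with localizations and made functorial in $A$.

None of these steps occurs below. Theorem~\ref{thm:C}, whose proof takes about a page, says that the localization of $\Qs(A)$ is correct even though its enrichment is not. The cofibrancy problems are removed by the standard device of asking only that the underlying \emph{module} of an algebra be cofibrant.

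Several ingredients are borrowed. The formula for the enveloping algebra goes back to Koszul \cite{Koszul} and Beilinson--Drinfeld \cite{BD}; see also \cite{CG}. The filtration argument in Lemma~\ref{lem:Uflat} and the last step in the proof of Theorem~\ref{thm:A} are essentially those of \cite{GH}, and we give them in full. The strategy of resolving an $\infty$-category by a simplicial diagram of categories that all have the same localization is due to Dwyer and Kan \cite{DK}. It is applied to model categories in \cite[\S1.4]{HinichDK} and in the appendix of \cite{GH}.

There are also precedents for strictifying pairings. Benini, Bruinsma and Schenkel \cite[Proposition 5.3 and Appendix A]{BBS} showed that homotopic unshifted pairings on a real complex have Heisenberg Lie algebras joined by a zigzag of quasi-isomorphisms. Our Lemma~\ref{lem:cyl} finds a natural zigzag one step earlier, among quadratic modules. In hermitian $K$-theory, strict and homotopy coherent non-degenerate forms are compared by Calm\`es et al.\ \cite[Appendix B]{Nine} and by Marlowe and Schlichting \cite{MS}. Theorem~\ref{thm:C} is in the same spirit, but we do not use their results. A definition of the form \eqref{eq:quad} appears in work of Vezzosi \cite{Vezzosi}.

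\subsection{Notations and Conventions}

Modules and algebras are differential graded, cohomologically indexed and unbounded. A 1-shifted Lie algebra is a module $\mathfrak g$ with a Lie algebra structure on $\mathfrak g[-1]$, so its bracket is a map $\Sym^2_A\mathfrak g\to\mathfrak g[1]$.

In every category of modules, algebras or quadratic modules, the class $W$ of \emph{weak equivalences} consists of the quasi-isomorphisms. We write $\Mod(A)$, $\Lie_1(A)$, $\Alg_{\bO}(A)$ for ordinary categories and $\MMod(A)$, $\LLie_1(A)$, $\AAlg_{\bO}(A)$ for their $\infty$-categorical localizations. Likewise $\CComm(k)$ is the localization of the category of commutative $k$-algebras. We pass to a larger universe when necessary.

The phrase ``natural in $A$'' has the following meaning. Under derived base change, the symmetric monoidal $\infty$-categories in question form functors on $\CComm(k)$, and the (lax) symmetric monoidal functors between them form natural transformations.

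\section{Operads and Enveloping Algebras}\label{sec:env}

This section proves Theorem~\ref{thm:B}. We first recall the general facts about algebras and localizations that we need. We then construct the enveloping algebra on ordinary categories and localize it.

\subsection{Modules and Operad Algebras}\label{subsec:mod}

We give $\Mod(A)$ the projective model structure and use the following standard facts \cite{HinichHA,BMR}.
\begin{itemize}
\item Cofibrant modules are closed under sums, shifts, retracts, tensor products and base change. An injection with cofibrant cokernel is a cofibration.
\item Tensoring with a cofibrant module preserves quasi-isomorphisms. Base change preserves quasi-isomorphisms between cofibrant modules.
\end{itemize}
In characteristic zero $\Sym^n_A$ is a natural retract of the $n$th tensor power. It therefore preserves cofibrant modules and the quasi-isomorphisms between them.

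\begin{propn}[Hinich, Pavlov--Scholbach]\label{propn:PS}
Let $\bO$ be an operad in $\Mod(A)$ such that $\bO(1)=A$ and every $\bO(n)$ is cofibrant.
\begin{enumerate}
\item $\Alg_{\bO}(A)$ is a combinatorial model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections.
\item The underlying module of a cofibrant algebra is cofibrant.
\item The forgetful functor $\AAlg_{\bO}(A)\to\MMod(A)$ is conservative and preserves sifted colimits.
\end{enumerate}
\end{propn}

See \cite{HinichHA} and \cite[Theorems 5.11 and 6.7, Proposition 7.9]{PS1}; the hypotheses of the latter hold for $\Mod(A)$ by \cite{PS2}. The proposition applies to 1-shifted Lie algebras. It also applies to BD-algebras over any $R$, because each $\BD(n)$ is a bounded complex of finite free $k[\hbar]$-modules.

\begin{defn}
Let $\Alg^\flat_{\bO}(A)\subseteq\Alg_{\bO}(A)$ be the full subcategory of algebras whose underlying module is cofibrant. For 1-shifted Lie algebras we write $\Lie_1^\flat(A)$.
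\end{defn}

\begin{lemma}\label{lem:flat}
For $\bO$ as above, the inclusion induces an equivalence $\Alg^\flat_{\bO}(A)[W^{-1}]\simeq\AAlg_{\bO}(A)$. Base change along $A\to B$ preserves these subcategories and their weak equivalences. It induces an equivalence of localizations if $A\to B$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
A cofibrant replacement functor takes values in $\Alg^\flat_{\bO}(A)$, and it is inverse to the inclusion up to natural weak equivalence. The second claim is a statement about underlying modules. If $A\to B$ is a quasi-isomorphism, then so is the unit $X\to B\otimes_A X$ for every $X\in\Alg^\flat_{\bO}(A)$. Restriction of scalars creates weak equivalences and fibrations, so base change is a Quillen equivalence.
\end{proof}

\subsection{Monoidal Localization}\label{subsec:loc}

A \emph{monoidal relative category} is a symmetric monoidal category $\bC$ with a subcategory $W$ that contains the isomorphisms and is closed under $\otimes$. Let $\bC^\otimes\to\mathrm{Fin}_*$ be its category of operators. Let $W^\otimes$ consist of the morphisms that lie over identities and have all components in $W$.

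\begin{propn}[Hinich]\label{propn:loc}
The functor $\bC^\otimes[(W^\otimes)^{-1}]\to\mathrm{Fin}_*$ defines a symmetric monoidal structure on $\bC[W^{-1}]$, and $\bC\to\bC[W^{-1}]$ is symmetric monoidal. For every symmetric monoidal $\infty$-category $\mathcal D$, restriction identifies the (lax) symmetric monoidal functors $\bC[W^{-1}]\to\mathcal D$ with the (lax) symmetric monoidal functors $\bC\to\mathcal D$ that invert $W$.
\end{propn}

This is \cite[\S3.2]{HinichDK}; see also \cite[Proposition A.5]{NS}. It holds equally when $\bC$ is an $\infty$-category.

Both $\bC\mapsto\bC^\otimes$ and localization are functorial. The construction is thus a functor on the $(2,1)$-category of monoidal relative categories, lax symmetric monoidal functors preserving $W$, and monoidal natural isomorphisms. Together with the universal property of the localization $\CComm(k)$, this gives:

\begin{cor}\label{cor:family}
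Consider a diagram in this $(2,1)$-category that depends pseudofunctorially on $A$ through symmetric monoidal base change functors. Suppose that base change along a quasi-isomorphism induces equivalences on localizations. Then the localized diagram is natural in $A$. \qed
\end{cor}

The categories $(\Lie_1^\flat(A),\oplus)$ and $(\Alg^\flat_{\BD}(R),\otimes_R)$ are monoidal relative categories. Here $M\otimes_R M'$ has the usual differential and product, and its bracket extends those of $M$ and $M'$ by $\{M,M'\}=0$. By Lemma~\ref{lem:flat} and Proposition~\ref{propn:loc}, they induce the symmetric monoidal structures on $\LLie_1(A)$ and $\AAlg_{\BD}(R)$ that appear in Theorem~\ref{thm:B}.

\subsection{Enveloping Algebras}

Let $R$ be a commutative algebra over $k[\hbar]$ and let $\mathfrak g\in\Lie_1(R)$. Write $\dd$ for the internal differential of $\Sym_R\mathfrak g$. Define an $R$-linear operator of degree $1$ by
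\[ \partial(x_1\cdots x_n)=\sum_{i<j}\pm[x_i,x_j]\,x_1\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots x_n, \]
where the sign is the Koszul sign for moving $x_i,x_j$ to the front. This is the Chevalley-Eilenberg differential of $\mathfrak g[-1]$, so $\partial^2=0$ and $\dd\partial+\partial\dd=0$. Put
\[ U_R(\mathfrak g)=(\Sym_R\mathfrak g,\ \dd+\hbar\partial). \]

\begin{lemma}\label{lem:U}
This formula defines a left adjoint $U_R$ to the forgetful functor $\Alg_{\BD}(R)\to\Lie_1(R)$. It is symmetric monoidal and pseudonatural in $R$.
\end{lemma}

\begin{proof}
Extend the bracket of $\mathfrak g$ to a biderivation $\{-,-\}$ of $\Sym_R\mathfrak g$. The Jacobi identity holds because it holds on generators. In the formula for $\partial(ab)$, sort the pairs $i<j$ according to whether both indices belong to $a$, both belong to $b$, or one belongs to each. This gives
\[ \{a,b\}=\partial(ab)-(\partial a)b-(-1)^{|a|}a\,\partial b, \]
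which proves \eqref{eq:bd}. It also expresses the bracket as the commutator of $\partial$ with the product. Since $\partial^2=0$, the operator $\partial$ is a derivation of the bracket. So is $\dd$, since it anticommutes with $\partial$ and is a derivation of the product. Thus $U_R(\mathfrak g)$ is a BD-algebra.

A Lie algebra map from $\mathfrak g$ to a BD-algebra $M$ extends uniquely to a map of graded $R$-algebras $\Phi\colon U_R(\mathfrak g)\to M$. It preserves brackets because both are biderivations. The elements on which $\Phi$ commutes with the differentials include $R\oplus\mathfrak g$, and they are closed under sums and, by \eqref{eq:bd}, under products. Hence $\Phi$ is a map of BD-algebras, which proves the adjunction.

Finally, consider the standard isomorphisms of graded algebras
\[ \Sym_R(\mathfrak g\oplus\mathfrak g')\cong\Sym_R\mathfrak g\otimes_R\Sym_R\mathfrak g',
\qquad R'\otimes_R\Sym_R\mathfrak g\cong\Sym_{R'}(R'\otimes_R\mathfrak g). \]
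They commute with $\dd$, $\partial$ and the brackets; for the first this uses $[\mathfrak g,\mathfrak g']=0$. Also $U_R(0)=R$. The coherence identities hold because they hold for $\Sym$.
\end{proof}

\begin{lemma}\label{lem:Uflat}
$U_R$ restricts to a functor $\Lie_1^\flat(R)\to\Alg^\flat_{\BD}(R)$ that preserves weak equivalences.
\end{lemma}

\begin{proof}
The submodules $\Sym^{\le n}_R\mathfrak g$ form an exhaustive filtration of $U_R(\mathfrak g)$ with quotients $(\Sym^n_R\mathfrak g,\dd)$. These quotients are cofibrant, so $U_R(\mathfrak g)$ is a cofibrant module. A weak equivalence in $\Lie_1^\flat(R)$ induces quasi-isomorphisms on the quotients, hence on each stage by induction, and hence on the union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $t=0,1$, let $A_t$ denote $A$ with $\hbar=t$. The composite $A\to A[\hbar]\to A_t$ is the identity. Lemma~\ref{lem:U} therefore gives monoidal isomorphisms
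\[ A_t\otimes_{A[\hbar]}U_{A[\hbar]}(A[\hbar]\otimes_A\mathfrak g)\cong U_{A_t}(\mathfrak g), \]
compatible with base change in $A$. By Lemmas \ref{lem:flat} and \ref{lem:Uflat}, this is a diagram of the required shape among the categories $\Lie_1^\flat$ and $\Alg^\flat$, and it satisfies the hypotheses of Corollary~\ref{cor:family}. Localizing gives the diagram of the theorem, naturally in $A$.

Our subcategories contain the cofibrant algebras, so the localized functors are the left derived functors of left Quillen functors. They are therefore left adjoint to the forgetful functors \cite[\S1.5]{HinichDK}.
\end{proof}

\section{The Heisenberg Functor}\label{sec:heis}

We now prove Theorem~\ref{thm:C} and deduce Theorem~\ref{thm:A}. The idea is to let the target of the pairing vary. An $n$-simplex of pairings with values in $A[1]$ is a single pairing with values in a module homotopy equivalent to $A[1]$. We will see that such a change of target does not affect the localization.

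\subsection{Pairings on a Cylinder}

For any $A$-module $P$, let $\Qs(A;P)$ be the ordinary category of pairs $(V,\ \omega\colon\Sym^2_AV\to P)$ with $V$ cofibrant, and of module maps that preserve the pairings strictly. Thus $\Qs(A)=\Qs(A;A[1])$. A map $f\colon P\to P'$ induces a functor $f_*(V,\omega)=(V,f\omega)$, which preserves weak equivalences.

\begin{lemma}\label{lem:cyl}
If $f_0,f_1\colon P\to P'$ are cochain homotopic maps of $A$-modules, then there are natural weak equivalences $f_{0*}\to Z\leftarrow f_{1*}$ for some functor $Z$. Consequently a cochain homotopy equivalence $P\to P'$ induces an equivalence
\[ \Qs(A;P)[W^{-1}]\simeq\Qs(A;P')[W^{-1}]. \]
\end{lemma}

\begin{proof}
Let $I$ be the complex of $k$-vector spaces with basis $e_0,e_1$ in degree $0$ and $e$ in degree $-1$, where $\dd e=e_1-e_0$. Let $\varepsilon\colon I\to k$ be the cochain map with $\varepsilon(e_0)=\varepsilon(e_1)=1$. The formula
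\[ m(x\otimes y)=\tfrac12\bigl(\varepsilon(x)\,y+\varepsilon(y)\,x\bigr) \]
defines a graded-symmetric cochain map $m\colon I\otimes I\to I$ with $m(e_i\otimes e_i)=e_i$. By symmetry, the map
\[ (I\otimes V)\otimes_A(I\otimes V)\cong(I\otimes I)\otimes(V\otimes_AV)\xrightarrow{m\otimes1}I\otimes(V\otimes_AV) \]
descends to a natural map $\mu\colon\Sym^2_A(I\otimes V)\to I\otimes\Sym^2_AV$.

A homotopy from $f_0$ to $f_1$ is a map $h\colon I\otimes P\to P'$ with $h(e_i\otimes p)=f_i(p)$. Define
\[ Z(V,\omega)=\bigl(I\otimes V,\ h\circ(1\otimes\omega)\circ\mu\bigr). \]
The module $I\otimes V$ is cofibrant, and its pairing takes the value $f_i\omega(v,w)$ on $(e_i\otimes v,\,e_i\otimes w)$. So the quasi-isomorphisms $v\mapsto e_i\otimes v$ are natural weak equivalences $f_{i*}\to Z$.

Natural weak equivalences become natural equivalences after localization. A homotopy inverse of $P\to P'$ thus induces an inverse functor on localizations.
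\end{proof}

\subsection{Quadratic Modules as a Localization}

We need three general facts. For a presheaf of spaces $F$ on an $\infty$-category $\mathcal C$, write $\El(F)\to\mathcal C$ for the associated right fibration. If $\mathcal C$ is an ordinary category and $F$ takes values in sets, this is the category of elements.

\begin{enumerate}
\item[(a)] If $\mathcal E\to\mathcal C[W^{-1}]$ is a right fibration, then $\mathcal C\times_{\mathcal C[W^{-1}]}\mathcal E\to\mathcal E$ is a localization at the morphisms lying over $W$. This is the dual of \cite[Tag 038X]{Kerodon}.

\item[(b)] The functor $F\mapsto\El(F)\in\mathrm{Cat}_\infty$ preserves colimits. Indeed, the fibre of $\Map([p],\El(F))\to\Map([p],\mathcal C)$ over $\sigma$ is $F(\sigma(p))$. Colimits of spaces commute with taking fibres, so $F\mapsto\Map([p],\El(F))$ preserves colimits for each $p$. The embedding of $\mathrm{Cat}_\infty$ in simplicial spaces is fully faithful and therefore reflects colimits.

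\item[(c)] Let $N^*(\Delta^n)$ denote the normalized $k$-valued cochains on $\Delta^n$. For $A$-modules $X$ and $Y$ with $X$ cofibrant, the canonical map $\Hom_A(X,Y)\to\Map_{\MMod(A)}(X,Y)$ extends to a natural equivalence
\[ |\Hom_A(X,N^*(\Delta^\bullet)\otimes Y)|\simeq\Map_{\MMod(A)}(X,Y). \]
This is the usual Dold-Kan description of mapping spaces; see \cite[\S4]{DK} and \cite[\S1.4]{HinichDK}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\bC$ be the category of cofibrant $A$-modules, so that $\bC[W^{-1}]\simeq\MMod(A)$. By \eqref{eq:quad}, the functor $\QQuad_1(A)\to\MMod(A)$ is a right fibration. Its pullback to $\bC$ is $\El(F)$, where
\[ F(V)=\Map_{\MMod(A)}(\Sym^2_AV,A[1]). \]
Put $P_n=N^*(\Delta^n)\otimes A[1]$ and $F_n(V)=\Hom_A(\Sym^2_AV,P_n)$. Then $\El(F_n)=\Qs(A;P_n)$, and $\gamma$ is the composite
\[ \El(F_0)\to\El(F)\to\QQuad_1(A). \]
By (c) we have $F\simeq|F_\bullet|$. So by (b), $\El(F)$ is the colimit of the simplicial diagram $\El(F_\bullet)$.

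Let $\mathcal D$ be an $\infty$-category. Write $\Map^W(-,\mathcal D)$ for the space of functors that invert the morphisms lying over quasi-isomorphisms. We claim that restriction gives equivalences
\begin{align*}
\Map(\QQuad_1(A),\mathcal D)&\simeq\Map^W(\El(F),\mathcal D)\\
&\simeq\lim_{[n]\in\Delta}\Map^W(\El(F_n),\mathcal D)\\
&\simeq\Map^W(\El(F_0),\mathcal D),
\end{align*}
which is the assertion of the theorem.

The first equivalence is (a). The second follows from the colimit formula, once we know that a functor on $\El(F)$ inverts $W$ whenever its restriction to $\El(F_0)$ does. A morphism in a right fibration is determined up to equivalence by its target and its image in the base. Since $F_0(V)\to\pi_0F(V)$ is surjective, every morphism of $\El(F)$ is thus equivalent to one that comes from $\El(F_0)$ and lies over the same map of modules. This gives what we need.

For the third, each degeneracy $P_0\to P_n$ is a cochain homotopy equivalence, because $k\to N^*(\Delta^n)$ is one. By Lemma~\ref{lem:cyl} and two-out-of-three, all maps in the cosimplicial space $\Map^W(\El(F_\bullet),\mathcal D)$ are equivalences. Since $\Delta$ is weakly contractible, the limit is the zeroth term.
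\end{proof}

\begin{remark}
There is only one strict map $(V,0)\to(0,0)$, whereas the mapping space in $\QQuad_1(A)$ is $\Omega\,\Map(\Sym^2_AV,A[1])$. The proof shows where the other maps come from. A self-homotopy $h\colon I\otimes\Sym^2_AV\to A[1]$ of the zero pairing gives a zigzag
\[ (V,0)\xrightarrow{\ \sim\ }(I\otimes V,h\mu)\xleftarrow{\ \sim\ }(V,0)\to(0,0). \]
\end{remark}

The \emph{orthogonal sum} of $(V,\omega)$ and $(V',\omega')$ is $V\oplus V'$ with the pairing $(v+v',w+w')\mapsto\omega(v,w)+\omega'(v',w')$. It makes $\Qs(A)$ a monoidal relative category, pseudofunctorially in $A$.

\begin{cor}\label{cor:quad}
There is an essentially unique way to make $\QQuad_1(A)$ and $\gamma$ symmetric monoidal, where $\Qs(A)$ carries the orthogonal sum. Base change along a quasi-isomorphism induces an equivalence on $\Qs(-)[W^{-1}]$, and the symmetric monoidal structure is natural in $A$.
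\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:C} and Proposition~\ref{propn:loc}. Base change of cofibrant modules along $A\to B$ commutes with $\Sym^2$ and takes $A[1]$ to $B[1]$. Hence $\gamma$ intertwines base change on $\Qs$ with the induced functor between the pullbacks \eqref{eq:quad}. If $A\to B$ is a quasi-isomorphism, that functor is an equivalence, since $\MMod(A)\to\MMod(B)$ is. Now apply Corollary~\ref{cor:family}.
\end{proof}

\subsection{The Heisenberg Lie Algebra}\label{subsec:heis}

We recall how $\widetilde\HH$ and its target are defined \cite[\S\S3.3.3, 3.4.2 and Theorem 4.5.2.1]{HA}. Let $\mathcal D$ be a symmetric monoidal $\infty$-category with geometric realizations that are preserved by $\otimes$ in each variable. The modules over a commutative algebra $S$ in $\mathcal D$ form a symmetric monoidal $\infty$-category, with unit $S$ and
\[ X\otimes_SY=|X\otimes S^{\otimes\bullet}\otimes Y|. \]
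A lax symmetric monoidal functor $G\colon\mathcal C\to\mathcal D$ lifts, naturally in $G$, to a lax symmetric monoidal functor $\mathcal C\simeq\MMod_{\mathbf 1}(\mathcal C)\to\MMod_{G(\mathbf 1)}(\mathcal D)$ that preserves the unit. By Proposition~\ref{propn:PS}(3), the hypothesis on $\mathcal D$ holds for $\LLie_1(A)^\oplus$ and $\AAlg_{\BD}(R)^\otimes$, because it holds for modules under $\oplus$ and $\otimes$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Setting $\Heis_1(f)=f\oplus\mathrm{id}_{A\cc}$ gives an ordinary functor
\[ \Heis_1\colon\Qs(A)\to\Lie_1^\flat(A) \]
that preserves weak equivalences. It is lax symmetric monoidal, with unit $0\to A\cc$ and structure maps
\begin{align*}
\Heis_1(V,\omega)\oplus\Heis_1(V',\omega')&\to\Heis_1\bigl((V,\omega)\oplus(V',\omega')\bigr),\\
(v+a\cc,\ v'+a'\cc)&\mapsto v+v'+(a+a')\cc.
\end{align*}
All of this commutes with base change. By Corollaries \ref{cor:family} and \ref{cor:quad} and Lemma~\ref{lem:flat}, it localizes to a lax symmetric monoidal functor $\HH\colon\QQuad_1(A)\to\LLie_1(A)$ that is natural in $A$. Its value on $(V,\omega)$ is $\Heis_1(V,\omega)$, which is equivalent in $\LLie_1(A)$ to any cofibrant replacement.

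It remains to show that $\widetilde\HH(X)\otimes_{A\cc}\widetilde\HH(X')\to\widetilde\HH(X\oplus X')$ is an equivalence. Since $\gamma$ is essentially surjective, we may take $X=(V,\omega)$ and $X'=(V',\omega')$ in $\Qs(A)$. The claim is then that the augmented simplicial object
\[ \Heis_1(X)\oplus(A\cc)^{\oplus\bullet}\oplus\Heis_1(X')\to\Heis_1(X\oplus X') \]
is a colimit diagram in $\LLie_1(A)$. By Proposition~\ref{propn:PS}(3), we can check this in $\MMod(A)$. There it is the direct sum of the constant diagram on $V\oplus V'$ and
\[ A\cc\oplus(A\cc)^{\oplus\bullet}\oplus A\cc\to A\cc. \]
The latter is the two-sided bar construction of the monoid $(A\cc,+)$ acting on itself. Inserting $0$ on the left is an extra degeneracy, so it too is a colimit diagram.
\end{proof}

\section{Linear BV Quantization}\label{sec:bv}

We finish by composing the two constructions. For $(V,\omega)\in\Qs(A)$, let $\triangle_\omega$ be the BV Laplacian on $\Sym_AV$:
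\[ \triangle_\omega(v_1\cdots v_n)=\sum_{i<j}\pm\,\omega(v_i,v_j)\,v_1\cdots\widehat{v_i}\cdots\widehat{v_j}\cdots v_n. \]

\begin{cor}
The composite of $\widetilde\HH$ and $U_{\BD}$, and its specialization at $\hbar=\cc=1$, are symmetric monoidal functors
\begin{align*}
\mathcal{BVQ}&\colon\QQuad_1(A)\to\MMod_{A[\hbar,\cc]}(\AAlg_{\BD}(A[\hbar])),\\
\mathcal Q&\colon\QQuad_1(A)\to\AAlg_{\teo}(A),
\end{align*}
natural in $A$. Their values on $(V,\omega)\in\Qs(A)$ are
\[ \bigl(\Sym_A(V)[\hbar,\cc],\ \dd+\hbar\cc\,\triangle_\omega\bigr)
\quad\text{and}\quad\bigl(\Sym_AV,\ \dd+\triangle_\omega\bigr). \]
\end{cor}

\begin{proof}
The functors of Theorem~\ref{thm:B} are symmetric monoidal left adjoints, so they preserve relative tensor products. They therefore induce symmetric monoidal functors on modules over $A\cc$ and its images $A[\hbar,\cc]$ and $A[\cc]$. Extension of scalars along $A[\cc]\to A$, $\cc\mapsto1$, is also symmetric monoidal \cite[Theorem 4.5.3.1]{HA}. These constructions are natural in $A$, so the first claim follows from Theorem~\ref{thm:A}.

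For $\mathfrak g=\Heis_1(V,\omega)$ we have $\partial=\cc\,\triangle_\omega$, which gives the first formula. Filtering by symmetric powers of $V$ shows that this module is cofibrant over $A[\hbar,\cc]$. Its derived specialization is therefore the ordinary one, which gives the second formula.
\end{proof}

\appendix

\section{Comparison with the Simplicial Models}

In \cite{GH} the monoidal structures induced by $\oplus$ and $\otimes$ are presented by simplicial models. We check here that they agree with the structures obtained above by localization. The proofs above do not depend on this appendix. Simplicial categories are regarded as $\infty$-categories through a product-preserving fibrant replacement and the coherent nerve.

\subsection{Quadratic Modules}
The model for \eqref{eq:quad} in \cite[\S3.1]{GH} is a simplicial category whose morphisms are pairs $(f,\eta)$, with $\eta$ a homotopy from $\omega$ to $f^*\omega'$. Its monoidal product is orthogonal sum. (We allow all pairings $\omega$ and not only surjective ones, as is needed for the unit $0$ to be an object.) Equipping each strict map with the constant homotopy gives a symmetric monoidal functor from $\Qs(A)$ to this model. It represents $\gamma$ and commutes with base change. By Theorem~\ref{thm:C}, it induces a natural symmetric monoidal equivalence from $\Qs(A)[W^{-1}]$.

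\subsection{Operad Algebras}
Let $\bC$ be $\Lie_1(A)$ or $\Alg_{\BD}(R)$, and write $\otimes$ for its monoidal product. Let $\bC^{\mathrm c}\subseteq\bC^\flat$ be the subcategory of cofibrant algebras. A subscript $\Delta$ denotes the simplicial enrichment $\Hom(X,\Omega(\Delta^\bullet)\otimes Y)$ by polynomial forms. By \cite[\S1.4]{HinichDK}, the functors $\bC[W^{-1}]\to\bC_\Delta[W^{-1}]\leftarrow\bC^{\mathrm c}_\Delta$ are equivalences. The proof for the first uses only the monads $\Omega(\Delta^n)\otimes-$, which preserve $\bC^\flat$. With Lemma~\ref{lem:flat}, we get equivalences
\[ \bC^\flat[W^{-1}]\to\bC^\flat_\Delta[W^{-1}]\leftarrow\bC^{\mathrm c}_\Delta, \]
of which the first is symmetric monoidal.

In \cite[\S2.6]{GH}, the monoidal structure on $(\bC^{\mathrm c}_\Delta)^{\mathrm{op}}$ is that of a full suboperad of $(\bC^\flat_\Delta)^{\mathrm{op}}$. The opposite of the second equivalence is therefore lax symmetric monoidal. Its structure maps are given by cofibrant replacements $Y\to X_1\otimes\cdots\otimes X_n$ for $n\geq0$. These lie in $W$, so the second equivalence is symmetric monoidal as well. Both equivalences commute with base change.

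\begin{thebibliography}{CDH+}

\bibitem[BMR]{BMR} T.~Barthel, J.~P.~May and E.~Riehl, \emph{Six model structures for DG-modules over DGAs: model category theory in homological action}, New York J. Math. \textbf{20} (2014).

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral Algebras}, AMS Colloquium Publications 51, 2004.

\bibitem[BBS]{BBS} M.~Benini, S.~Bruinsma and A.~Schenkel, \emph{Linear Yang-Mills theory as a homotopy AQFT}, Comm. Math. Phys. \textbf{378} (2020). arXiv:1906.00999.

\bibitem[CDH+]{Nine} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}. arXiv:2009.07224.

\bibitem[CG]{CG} K.~Costello and O.~Gwilliam, \emph{Factorization Algebras in Quantum Field Theory}, Vols.~1 and 2, Cambridge University Press, 2017 and 2021.

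\bibitem[DK]{DK} W.~G.~Dwyer and D.~M.~Kan, \emph{Function complexes in homotopical algebra}, Topology \textbf{19} (1980).

\bibitem[GH]{GH} O.~Gwilliam and R.~Haugseng, \emph{Linear Batalin-Vilkovisky quantization as a functor of $\infty$-categories}, Selecta Math. \textbf{24} (2018). arXiv:1608.01290.

\bibitem[H1]{HinichHA} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997).

\bibitem[H2]{HinichDK} V.~Hinich, \emph{Dwyer-Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016). arXiv:1311.4128.

\bibitem[K]{Koszul} J.-L.~Koszul, \emph{Crochet de Schouten-Nijenhuis et cohomologie}, Ast\'erisque, hors s\'erie (1985).

\bibitem[L1]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[L2]{Kerodon} J.~Lurie, \emph{Kerodon}, \texttt{https://kerodon.net}.

\bibitem[MS]{MS} D.~Marlowe and M.~Schlichting, \emph{Higher $K$-theory of forms III: from chain complexes to derived categories}. arXiv:2411.09401.

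\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[PS1]{PS1} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018). arXiv:1410.5675.

\bibitem[PS2]{PS2} D.~Pavlov and J.~Scholbach, \emph{Homotopy theory of symmetric powers}, Homology Homotopy Appl. \textbf{20} (2018).

\bibitem[V]{Vezzosi} G.~Vezzosi, \emph{Quadratic forms and Clifford algebras on derived stacks}, Adv. Math. \textbf{301} (2016). arXiv:1309.1879.

\end{thebibliography}

\end{document}
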